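\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\ddiv}{div}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\RR}{\overline{\mathsf R}}

\title{Genus 4 curves of level 5 and 6, quartic surfaces and Hilbert squares}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\mathcal R_{g,\ell}$ be the moduli space of genus $g$ curves with a line bundle of order $\ell$. We prove that $\mathcal R_{4,5}$ and $\mathcal R_{4,6}$ are uniruled. A boundary divisor of each space is swept out by plane sections of special quartic surfaces, with two points identified. These quartics have a cyclic K3 cover $T$ of degree $\ell$. A pluricanonical form on $\mathcal R_{4,\ell}$ then defines a divisor on $T\times T$, and elliptic tails force this divisor to be very singular along the diagonal. The Beauville form of the Hilbert square of $T$ shows that it cannot exist.
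\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the birational type of the moduli space $\mathcal R_{g,\ell}$ of \emph{level $\ell$ curves of genus $g$}. These are the pairs $(C,\eta)$ where $C$ is a smooth complex curve of genus $g$ and $\eta\in\Pic C$ has order $\ell$. The space is irreducible and finite over $\mathcal M_g$. One wants to know for which pairs $(g,\ell)$ it is still covered by rational curves.

Most of the available answers concern $\ell=2,3$. For $\ell=2$ uniruledness is known up to genus $9$, \cite{FV1,FV2}. For $\ell=3$ unirationality is known for $g\le5$, see \cite{BC,BV} and the account in \cite{GV}, while $\mathcal R_{g,3}$ is of general type for $g=8$ and $g\ge12$, \cite{Br,CEFS}. In genus $4$ the level $2$ case is due to Catanese \cite{Ca} and the level $3$ case to Bauer and Verra \cite{BV}. We know of no earlier example of a uniruled $\mathcal R_{g,\ell}$ with $g\ge4$ and $\ell\ge5$. Here we give two.

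\begin{theorem}\label{main}
The moduli spaces $\mathcal R_{4,5}$ and $\mathcal R_{4,6}$ are uniruled. In particular their Kodaira dimension is $-\infty$.
\end{theorem}

Let us explain the role of \emph{quartic surfaces}. Nikulin proved that a K3 surface $T$ can have a symplectic automorphism of order $\ell$ only for $\ell\le8$, \cite{Ni}. A smooth ample curve in the quotient, missing the singular points, is a level $\ell$ curve which moves in a linear system. This was exploited by Farkas and Verra for $\ell=2$, \cite{FV1}. Garbagnati and Verra extended the construction to every level, introducing \emph{level $\ell$ K3 surfaces} and their Mukai maps, \cite{GV}. For $\ell=5,6$ the polarized surfaces have $3$ moduli, so their curves of genus $g$ depend on at most $g+3$ parameters. This is $7$ in genus $4$, whereas $\dim\mathcal R_{4,\ell}=9$. Hence the general point of $\mathcal R_{4,\ell}$ is out of their reach.

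In genus $3$ the count is exact and the surfaces are quartics. Identifying two points of a plane section we sweep out a boundary divisor $\Delta'$ of $\mathcal R_{4,\ell}$. Testing the canonical class on curves which cover a divisor is a known method, see \cite{AB,FV2,FV3}. In our case it is not enough, because the natural pencils in $\Delta'$ have canonical degree exactly zero. Farkas and Verra meet the same difficulty for $\mathcal M_{16}$, and they overcome it with a second uniruled divisor, \cite{FV3}.

We use instead the \emph{Hilbert square} of $T$, letting the two points move on the surface. Let $L$ be the hyperplane class on $T$, so that $L^2=4\ell$. The canonical class of the moduli space induces the class $2L\boxtimes2L$ on $T\times T$. The diagonal corresponds to curves with an elliptic tail, and these impose multiplicity $7$ along it. The resulting class on $T^{[2]}$ has Beauville square
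\[
16\ell-98,
\]
which is negative for $\ell\le6$. For $\ell=5$ we deduce that the class is not pseudoeffective. For $\ell=6$ the square is $-2$, and we also need a condition along the graph of the involution of $T$.

Section 2 collects what we need on moduli. In sections 3 and 4 we study the quartics and their plane sections. The multiplicity bounds on $T\times T$ are in section 5, and the theorem is proved in section 6.

\section{Some preliminaries}

From now on $\ell\in\{5,6\}$ and $G=\mathbb Z/\ell\mathbb Z$. For $\ell=6$ the element of order two of $G$ is denoted by $\iota$. We view a level $\ell$ curve as a connected \'etale $G$-cover $\tilde C\to C$.

Let $\RR$ be the stack of connected admissible $G$-covers $\tilde C\to C$ of stable curves of genus $4$, unramified outside the nodes. We use the following facts, see \cite{ACV,CF}. The stack $\RR$ is smooth and proper, and its coarse space is a projective compactification of $\mathcal R_{4,\ell}$. Let $t_i$ be the smoothing parameter of the $i$-th node of $C$, and let $r_i$ be the order of the stabilizer of a point of $\tilde C$ over it. Then the forgetful map to the stack of stable curves is locally
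\begin{equation}\label{local}
t_i=\tau_i^{r_i},
\end{equation}
and it is the identity in the other coordinates. By \cite{HM} and the Hurwitz formula, the canonical class of $\RR$ is
\begin{equation}\label{can}
K=13\lambda-2\delta+\rho.
\end{equation}
Here $\lambda$ and $\delta$ are the pull-backs of the Hodge class and of the total boundary, and locally $\rho=\sum(r_i-1)\{\tau_i=0\}$.

\begin{lemma}\label{bdpp}
If $\mathcal R_{4,\ell}$ is not uniruled, then $K+\epsilon\lambda$ is the class of an effective $\mathbb Q$-divisor for every rational $\epsilon>0$.
\end{lemma}

\begin{proof}
A smooth projective variety which is not uniruled has pseudoeffective canonical class, \cite{BDPP}. Apply this to a desingularization $Y$ of the coarse space. Since $\lambda$ is big, $K_Y+\epsilon\lambda$ is big and hence $\mathbb Q$-effective. Push it down to the coarse space and pull it back to $\RR$. Adding the ramification divisor of $\RR$ over its coarse space, we obtain $K+\epsilon\lambda$.
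\end{proof}

We need the following boundary divisors. They are irreducible, because $\mathcal R_{3,\ell}$ and the modular curves are.
\begin{itemize}
\item[$\circ$] Take a point $\tilde C\to C$ of $\mathcal R_{3,\ell}$ and two points $x,y\in\tilde C$ in different orbits. Identify $\sigma x$ with $\sigma y$ for every $\sigma\in G$. The divisor $\Delta'$ is the closure of the locus of the covers so obtained.
\item[$\circ$] Let $r$ divide $\ell$. Take a smooth curve $C$ of genus $3$ with an elliptic tail. The divisor $\Xi_r$ is the closure of the locus of the covers which are connected over $C$ and have monodromy group of order $r$ over the tail.
\end{itemize}
A branch $\{\tau_i=0\}$ belongs to $\Delta'$ exactly when $r_i=1$ and $\tilde C$ stays connected after normalizing the nodes over the $i$-th node. The next lemma rests on the usual pencil of elliptic tails, compare \cite{FP} and, for $r=2$, \cite{FL}.

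\begin{lemma}\label{tails}
Let $D$ be an effective $\mathbb Q$-divisor of class $K+\epsilon\lambda$. Let $k$ and $\beta_r$ be the coefficients of $\Delta'$ and $\Xi_r$ in $D$. Then
\[
\beta_1\ge9+12k-\epsilon
\qquad\text{and, if }\ell=6,\qquad
\beta_2\ge5+4k-\epsilon.
\]
\end{lemma}

\begin{proof}
Fix a general pointed level $\ell$ curve of genus $3$. Attach to it, at a base point, the members of a general pencil of plane cubics with the trivial cover. This gives a curve $B_1$ through a general point of $\Xi_1$, with
\[
\lambda B_1=1,\quad\Delta'B_1=12,\quad\Xi_1B_1=-1,\quad\delta B_1=11,\quad\rho B_1=0.
\]
Hence $KB_1=-9$. The divisor $D-k\Delta'-\beta_1\Xi_1$ is effective and does not contain $B_1$. Therefore $-9+\epsilon-12k+\beta_1\ge0$.

For $r=2$ let $B_2\to B_1$ be the triple cover parametrizing the connected \'etale double covers of the tail. It is irreducible, since the monodromy group of the pencil is $SL_2(\mathbb Z)$. It maps to $\RR$ after a finite base change, by whose degree we divide. By the Picard--Lefschetz formula $B_2$ has two points over each of the $12$ nodal cubics. At one of them the cover is trivial on the vanishing cycle, and $B_2$ meets $\Delta'$ transversally. At the other $B_2\to B_1$ is simply ramified, the stabilizer has order $2$ and $\tau$ is a local parameter. Thus
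\[
\lambda B_2=3,\quad\Delta'B_2=12,\quad\Xi_2B_2=-3,\quad\delta B_2=33,\quad\rho B_2=12.
\]
Hence $KB_2=-15$ and, as before, $-15+3\epsilon-12k+3\beta_2\ge0$.
\end{proof}

\section{Quartic surfaces of level $\ell$}

The surfaces we use are the quartic models of the level $\ell$ K3 surfaces of genus $3$ of \cite{GV}. Their singularities are those in Nikulin's list \cite{Ni}.

\begin{definition}
A \emph{quartic of level $\ell$} is a normal quartic surface $S\subset\PP^3$, together with a connected \'etale $G$-cover of $S-\Sing S$, whose singularities are
\[
4\mathsf A_4\ \text{ if }\ell=5,\qquad 2\mathsf A_5+2\mathsf A_2+2\mathsf A_1\ \text{ if }\ell=6.
\]
It has \emph{minimal rank} if its minimal desingularization $\hat S$ has Picard number $17$.
\end{definition}

Let $p\in\Sing S$ have type $\mathsf A_{r_p-1}$. In both cases we have
\begin{equation}\label{sixteen}
\sum_p(r_p-1)=16,\qquad 24-\sum_p\Bigl(r_p-\frac1{r_p}\Bigr)=\frac{24}{\ell}.
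\end{equation}
Let $\pi:T\to S$ be the normalization of $S$ in the given cover, and let $L=\pi^*\OO_S(1)$. Then $L$ is ample and $L^2=4\ell$.

\begin{proposition}
$T$ is a smooth K3 surface.
\end{proposition}

\begin{proof}
Since $\pi$ is \'etale outside $\Sing S$, the surface $T$ has trivial canonical sheaf and its singularities, if any, are of type $\mathsf A_{d-1}$. Its minimal desingularization $\hat T$ is a K3 or an abelian surface. The orbifold Euler number is multiplicative under $\pi$, so \eqref{sixteen} gives
\[
e(\hat T)-\sum\Bigl(d-\frac1d\Bigr)=24.
\]
Hence $e(\hat T)=24$ and the sum is empty.
\end{proof}

\begin{proposition}\label{degree}
If $S$ has minimal rank, the degree of every curve in $S$ is a multiple of $4$. In particular all plane sections of $S$ are integral.
\end{proposition}

\begin{proof}
Let $h\in\Pic\hat S$ be the hyperplane class. It is primitive, because $h^2=4$ and the lattice is even. Let $R$ be the lattice spanned by the $16$ exceptional curves. A class of degree $d$ has the form $v=\frac d4h+w$ with $w\in R^\vee$. Since $\ell w\in R$, the number $\ell d/4$ is an integer. This settles $\ell=5$.

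For $\ell=6$ we have to exclude $d\equiv2\bmod4$. Let $N_1,\dots,N_8$ be the curves over the two nodes, together with the first, third and fifth curve of each chain $\mathsf A_5$. They form the branch divisor of the intermediate double cover of $\hat S$, so their sum is divisible by $2$. The vector $3w$ is $2$-torsion in $R^\vee/R$. Therefore, if $d\equiv2\bmod4$, the class $3v$ shows that
\[
u=\frac12\Bigl(h-\sum_{i\in J}N_i\Bigr)\in\Pic\hat S
\]
for some $J\subset\{1,\dots,8\}$. Since $u^2=1-|J|/2$ is even, $|J|$ is $2$ or $6$. Passing to the complement we can assume $|J|=2$. Then $u^2=0$ and $uh=2$, so $h^0(u)\ge2$. Thus $S$ is covered by lines or conics, which is impossible.
\end{proof}

\begin{proposition}\label{lattice}
Let $S$ have minimal rank. Then:
\begin{enumerate}
\item $Lv\in4\mathbb Z$ for every $v\in\Pic T$,
\item $L$ is not divisible by $2$,
\item no $v\in\Pic T$ satisfies $v^2=0$ and $Lv=4$.
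\end{enumerate}
\end{proposition}

\begin{proof}
(1) We have $Lv=\deg\pi_*v$, so Proposition \ref{degree} applies.

(2) If $L=2v$, then $v$ is effective and $G$-invariant. The cyclic group $G$ fixes some element of $|v|$. This element is the pull-back of a curve of degree $2$ in $S$, a contradiction.

(3) Such a class has $h^0(v)\ge2$, and all elements of $|v|$ are integral by (1). So $|v|$ is an elliptic pencil. The class $\sum_{\sigma\in G}\sigma v=\pi^*\pi_*v$ is proportional to $L$ and has degree $4\ell$, hence it is $L$. It follows that
\[
\sum_{\sigma\in G}v\cdot\sigma v=4.
\]
In particular $v$ is not invariant, so $\sigma v\ne v$ for at least three elements $\sigma$. But two distinct elliptic pencils have intersection number at least $2$. Then the sum is at least $6$, a contradiction.
\end{proof}

\section{Plane sections in level 5 and 6}

We need to know that the plane sections of our quartics have general moduli. In the language of \cite{GV}, this is the dominance of the level $\ell$ Mukai map in genus $3$. We prove it in the following form.

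\begin{proposition}\label{dominant}
Let $\mathcal Z\subset\mathcal M_3$ be a proper closed subset. There is a quartic $S$ of level $\ell$ and minimal rank with a smooth plane section not in $\mathcal Z$. For $\ell=6$ we can also require:
\begin{itemize}
\item[$(*)$] there are morphisms $f_1,f_2,f_3:T\to\PP^1$, invariant under $\iota$ and permuted transitively by $G$, whose fibres satisfy $F_1+F_2+F_3\sim L$.
\end{itemize}
\end{proposition}

The proof occupies this section. We first reduce it to one example in each level. Let $S=\{F=0\}$ be a quartic of level $\ell$, and let $Z\subset\PP^3$ be the scheme defined by the partial derivatives of $F$. By \eqref{sixteen} it has length $16$. Let $\mathcal V\subset H^0(\OO_{\PP^3}(4))$ be the analytic germ at $F$ of the family of quartics with the same singularities.

\begin{lemma}\label{reduction}
Assume $h^1(\mathcal I_Z(3))=0$. Then $\mathcal V$ is smooth, with tangent space $H^0(\mathcal I_Z(4))$. Moreover it contains, arbitrarily near $F$, quartics of level $\ell$ and minimal rank with a smooth plane section not in $\mathcal Z$.
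\end{lemma}

\begin{proof}
We also have $h^1(\mathcal I_Z(4))=0$. So the map from the space of quartics to the product of the semiuniversal deformation spaces of the singular points is a submersion at $F$. Its fibre is $\mathcal V$, and the first statement follows. The family over $\mathcal V$ is topologically trivial, hence its members are quartics of level $\ell$.

Let $\Pi$ be a general plane. The exact sequence
\[
0\to\mathcal I_Z(3)\to\mathcal I_Z(4)\to\OO_\Pi(4)\to0
\]
shows that the restriction $\mathcal V\to H^0(\OO_\Pi(4))$ is a submersion. Therefore the members whose section by $\Pi$ is smooth and not in $\mathcal Z$ form a dense open subset of $\mathcal V$.

It remains to see that the members of minimal rank are dense. For any member $S$, consider the deformations of $\hat S$ which preserve the hyperplane class and the $16$ exceptional curves. By local Torelli they form a smooth threefold, whose very general point has Picard number $17$. The sections of the hyperplane bundle deform, and they map these surfaces onto nearby members of $\mathcal V$.
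\end{proof}

\subsection{\sf The case of level 5}
Taking indices modulo $4$, we consider
\begin{equation}
F=\sum_ix_i^2x_{i+1}x_{i+2}=x_0^2x_1x_2+x_1^2x_2x_3+x_2^2x_3x_0+x_3^2x_0x_1.
\end{equation}

\begin{lemma}
$S=\{F=0\}$ is a quartic of level $5$ and $h^1(\mathcal I_Z(3))=0$.
\end{lemma}

\begin{proof}
Let $M_i=x_i^2x_{i+1}x_{i+2}$. Then $x_i\partial_iF=2M_i+M_{i-1}+M_{i-2}$, and this circulant system has eigenvalues $4,2,1\pm\sqrt{-1}$. So $S$ is smooth where $x_0x_1x_2x_3\ne0$. The rest of $S$ is the union of the six lines $l_{ij}=\{x_i=x_j=0\}$. We have $\partial_0F=x_2^2x_3$ on $l_{01}$ and $\partial_0F=x_1x_3^2$ on $l_{02}$. By cyclic symmetry, only the four coordinate points can be singular.

Set $x_0=1$ and $z=x_3$. The quadratic part of $F$ at the origin is $x_1x_2$. The equations $\partial_1F=\partial_2F=0$ define the branch
\[
x_1=2z^3+O(z^7),\qquad x_2=-z^2+O(z^6),
\]
and along it $F=z^5+O(z^6)$. So the point is of type $\mathsf A_4$, and there $Z$ is the scheme $(1:2z^3:-z^2:z)$ modulo $z^4$.

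Write $[M]$ for the coefficient of a monomial $M$ in a cubic form. The cubic contains this part of $Z$ if and only if
\[
[x_0^3]=0,\quad[x_0^2x_3]=0,\quad[x_0^2x_2]=[x_3^2x_0],\quad[x_0x_2x_3]=2[x_0^2x_1]+[x_3^3].
\]
These equations and their cyclic shifts express $16$ distinct coefficients in terms of the four $[x_i^2x_{i+1}]$. Hence they are independent.

Finally we have $\ddiv(x_i)=2l_{i,i+1}+l_{i,i+2}+l_{i,i+3}$ on $S$, so that
\[
\ddiv\Bigl(\frac{x_0x_3^2}{x_1^2x_2}\Bigr)=5\,(l_{03}-l_{12}).
\]
The two lines are not linearly equivalent, since $S$ is not covered by lines. Therefore the fifth root of this function defines a connected \'etale cover of $S-\Sing S$.
\end{proof}

\subsection{\sf The case of level 6}
We view $\PP^3$ as the space of binary cubics. Its discriminant
\[
\Disc=(x_0x_3-x_1x_2)^2-4(x_0x_2-x_1^2)(x_1x_3-x_2^2)
\]
is singular along the twisted cubic $\mathsf C=\{(1:t:t^2:t^3)\}$. We use quartics of the form $\Disc-Q^2$. For equations of quartics with a three-divisible set of cusps see also \cite{BR}. Set
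\[
Q=x_0x_2+x_1^2+x_1x_3+x_2^2,\qquad A=x_0x_2+x_1^2-x_1x_3-x_2^2,
\]
and $m=x_0x_3$, $n=x_1x_2$. Expanding, we find
\begin{equation}\label{two}
F:=\Disc-Q^2=m^2-10mn-7n^2-A^2.
\end{equation}
Both $F$ and $Q$ are invariant under the symmetry $x_i\leftrightarrow x_{3-i}$. Let $W$ be the set of the four linearly independent points
\[
p_1=(1:0:0:0),\quad p_2=(0:0:0:1),\quad n_1=(0:1:0:1),\quad n_2=(1:0:1:0).
\]

\begin{lemma}\label{sing6}
$S=\{F=0\}$ has points of type $\mathsf A_5$ at $p_1,p_2$, of type $\mathsf A_1$ at $n_1,n_2$, and of type $\mathsf A_2$ at the points $t=\pm\sqrt{-1}$ of $\mathsf C$. It is smooth elsewhere.
\end{lemma}

\begin{proof}
Put $M=m-5n$ and $N=-5m-7n$. The singular points are given by
\[
Mx_3=Ax_2,\quad Mx_0=-Ax_1,\quad Nx_2=A(2x_1-x_3),\quad Nx_1=A(x_0-2x_2).
\]
If $A=0$, then $Mm=Nn=0$ and so $m=n=0$. The common zeros of $m,n,A$ are the points of $W$.

If $A\ne0$, let $\mu=M/A$. Then $x_2=\mu x_3$, $x_1=-\mu x_0$ and $\mu\ne0$, and the last two equations give $x_0^2+x_3^2=0$. So the point is $(1:-iz:-z:i)$ for some $z$, where $i=\pm\sqrt{-1}$. On this line $F=(z-1)^3(3z+1)$. A singular point is a multiple root, so $z=1$ and we get the two stated points of $\mathsf C$.

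The differentials of $m,n,A$ are independent at $n_1$ and $n_2$, which are therefore nodes. In the chart $x_0=1$ take the coordinates
\[
t=x_1,\qquad x=x_2-x_1^2,\qquad y=x_3-3x_1x_2+2x_1^3.
\]
Then $\mathsf C=\{x=y=0\}$, $\Disc=y^2+4x^3$ and
\[
F=(y-Q)(y+Q)+4x^3.
\]
On $\mathsf C$ we have $Q=2t^2(1+t^2)$. At its simple roots $x,y,Q$ are local coordinates, and the type is $\mathsf A_2$. At $p_1$ we take the local coordinates $t,\ y-Q,\ y+Q$, with weights $1,3,3$. The leading term of $x$ is $-2t^2$. So the leading part of $F$ is $(y-Q)(y+Q)-32t^6$, and the type is $\mathsf A_5$. The same holds at $p_2$ by symmetry.
\end{proof}

\begin{lemma}\label{cover6}
$S$ is a quartic of level $6$ satisfying $(*)$.
\end{lemma}

\begin{proof}
By \eqref{two} we have $Q_+Q_-=A^2$ on $S$, where $Q_\pm=m-(5\pm4\sqrt2)n$. The square root of $Q_+/x_0^2$ defines a double cover, \'etale outside $W$. It is connected, being non trivial around the nodes.

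The quotient of $(\PP^1)^3$ by the cyclic permutations of the factors is the double cover $z^2=\Disc$ of $\PP^3$. The equation $z=Q$ embeds $S$ in it. Let $S'\subset(\PP^1)^3$ be the inverse image of $S$. Then $S'\to S$ is a cyclic triple cover, \'etale outside $S\cap\mathsf C\subset\Sing S$. The surface $S'$ is a divisor of type $(2,2,2)$ with finitely many singular points. Hence it is connected and normal, and so irreducible.

Together the two covers define $T$. The projections of $(\PP^1)^3$ give $f_1,f_2,f_3$. The hyperplane class of $\PP^3$ pulls back to the class of type $(1,1,1)$, so $(*)$ holds.
\end{proof}

\begin{lemma}\label{cubics6}
We have $h^1(\mathcal I_Z(3))=0$ and
\[
H^0(\mathcal I_Z(4))=\langle x_i\partial_jF\rangle+Q\cdot H^0(\mathcal I_W(2)).
\]
\end{lemma}

\begin{proof}
We also denote by $Q$ the smooth quadric $\{Q=0\}$. Modulo $Q$ the partials of $F$ are those of $\Disc$. Hence $Z'=Z\cap Q$ is locally defined by $(y,x^2,Q)$. It has length $4$ at $p_1,p_2$ and length $2$ at the points $\mathsf A_2$, while $Q(n_i)\ne0$. So the residual scheme of $Z$ with respect to $Q$ is $W$, and we have the exact sequence
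\begin{equation}\label{horace}
0\to\mathcal I_W(d-2)\xrightarrow{\ Q\ }\mathcal I_Z(d)\to\mathcal I_{Z'|Q}(d)\to0.
\end{equation}
The action of $\mathfrak{sl}_2$ gives three linear relations among the partials of $\Disc$, and they are independent at a general point. The partials have no common factor. Therefore they are, up to a constant, the signed maximal minors of the matrix of these relations. By the Hilbert--Burch theorem they define a Cohen--Macaulay curve supported on $\mathsf C$. Since $\mathsf C\not\subset Q$, its resolution restricts to
\[
0\to\OO_Q(-4)^{\oplus3}\to\OO_Q(-3)^{\oplus4}\to\mathcal I_{Z'|Q}\to0.
\]
It follows that $h^1(\mathcal I_{Z'|Q}(3))=0$, and that the forms $x_i\partial_jF$ span $H^0(\mathcal I_{Z'|Q}(4))$. Moreover $h^1(\mathcal I_W(1))=0$, because the points of $W$ are independent. Both statements now follow from \eqref{horace}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{dominant}]
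Lemma \ref{reduction} applies to the two examples. It remains to check $(*)$ for the members of $\mathcal V$ when $\ell=6$.

Consider the quadratic forms $Q'$ near $Q$ such that $Q'|_{\mathsf C}$ has double roots near $p_1,p_2$ and $\Disc-Q'^2$ has nodes near $n_1,n_2$. These are four equations. Up to nonzero constants, their differentials at $Q$ are the evaluations at the points of $W$. Hence they define a smooth germ $\mathcal Q$ with tangent space $H^0(\mathcal I_W(2))$. The local computation in Lemma \ref{sing6} shows that $\Disc-Q'^2\in\mathcal V$ for $Q'\in\mathcal Q$.

By Lemma \ref{cubics6} the induced map of germs $GL_4\times\mathcal Q\to\mathcal V$ is a submersion. So every member of $\mathcal V$ is projectively equivalent to some $\Disc-Q'^2$. Its triple cover is then constructed as in Lemma \ref{cover6}, and $(*)$ follows.
\end{proof}

\section{Divisors on the square of the K3 cover}

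In this section $S$ is a quartic of level $\ell$ and minimal rank. Let $L_1,L_2$ be the two pull-backs of $L$ to $T\times T$, and let $\Gamma_\sigma\subset T\times T$ be the graph of $\sigma\in G$. We consider an effective $\mathbb Q$-divisor
\[
P\sim_{\mathbb Q}a(L_1+L_2)
\]
and denote by $m_\sigma$ its multiplicity along $\Gamma_\sigma$. Thus $m_0$ is the multiplicity along the diagonal.

\begin{proposition}\label{diagonal}
We have $3m_0\le10a$ if $\ell=5$, and $5m_0\le18a$ if $\ell=6$.
\end{proposition}

We recall from \cite{Be} that $\Pic T^{[2]}=\Pic T\oplus\mathbb Z\xi$, where $2\xi$ is the class of the divisor of non reduced subschemes. The sum is orthogonal for the Beauville form $q$. This form extends the intersection form of $T$, and $q(\xi)=-2$. An effective class has non negative product with every nef class. We also use a theorem of Markman, \cite[Theorem 1.2]{Ma}, which for a Hilbert square gives the following: \emph{if a prime divisor has negative square, then its class is a positive multiple of an integral class $e$ with $q(e)=-2$.}

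\begin{proof}
Set $M=L-t\xi$, where $t=3$ for $\ell=5$ and $t=10/3$ for $\ell=6$. Then $q(M)>0$ and $q(M,L)>0$, so $M$ is in the positive cone. We show that $q(M,Y)\ge0$ for every prime divisor $Y\subset T^{[2]}$. If $q(Y)\ge0$, this follows from the Hodge index theorem.

Otherwise $Y$ is a positive multiple of a class $e=v-b\xi$ with $v^2=2b^2-2$. By Proposition \ref{lattice} we can write $Lv=4n$. Since $L$ is nef on $T^{[2]}$ we have $n\ge0$. Assume $q(M,e)<0$. Together with the Hodge index theorem on $T$, this gives
\[
tb>2n,\qquad b^2\le1+\frac{2n^2}{\ell}.
\]
For $\ell=5$ we have $3b\ge2n+1$, hence $n^2+10n\le20$. For $\ell=6$ we have $5b\ge3n+1$, hence $n^2+9n\le36$. The only solutions are the following.
\begin{itemize}
\item[$\circ$] $(n,b)=(0,1)$. Then $v=0$ and $e=-\xi$, which has no effective positive multiple.
\item[$\circ$] $(n,b)=(1,1)$. Then $v^2=0$ and $Lv=4$, against Proposition \ref{lattice}(3).
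\item[$\circ$] $(n,b)=(3,2)$ and $\ell=6$. Then equality holds in the Hodge index theorem and $L=2v$, against Proposition \ref{lattice}(2).
\end{itemize}
So $M$ has non negative product with every effective class.

The blow up of $T\times T$ along $\Gamma_0$ is a double cover of $T^{[2]}$. The class of the strict transform of $P$ is the pull-back of $aL-m_0\xi$. Hence $aL-m_0\xi$ is $\mathbb Q$-effective, and
\[
0\le q(M,aL-m_0\xi)=4\ell a-2tm_0.\qedhere
\]
\end{proof}

In level $6$ we sharpen the bound by means of the fibrations in $(*)$.

\begin{proposition}\label{involution}
If $\ell=6$ and $S$ satisfies $(*)$, then $13m_0+3m_\iota\le48a$.
\end{proposition}

\begin{proof}
We have $F_i^2=0$ and $LF_i=8$. By Proposition \ref{lattice} a general fibre of $f_i$ is connected, so it is an elliptic curve. The involution $\iota$ has finitely many fixed points. Hence it acts on a general fibre as a translation.

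Let $Y_i=\{(x,y):f_i(x)=f_i(y)\}$. This is a prime divisor of $T\times T$, with multiplicity one along $\Gamma_0$ and along $\Gamma_\iota$. Moreover $Y_1+Y_2+Y_3\sim L_1+L_2$. Averaging $P$ under the diagonal action of $G$ does not change $a,m_0,m_\iota$. So we can write
\[
P=c(Y_1+Y_2+Y_3)+P',
\]
where $P'$ is effective and contains no $Y_i$. The invariants of $P'$ are $a-c$, $m_0-3c$ and $m_\iota-3c$. Applied to $P'$, Proposition \ref{diagonal} gives
\begin{equation}\label{first}
5m_0+3c\le18a.
\end{equation}

Let $E$ be a general fibre of $f_1$, with an origin, and let $z\in E$ be general. The curves $B=\{(x,z-x):x\in E\}$ sweep out $Y_1$, so $B\not\subset P'$. We have $(L_1+L_2)B=16$, and $B$ meets each of $\Gamma_0$ and $\Gamma_\iota$ in four points. These eight points are distinct. Hence $16(a-c)\ge4(m_0+m_\iota-6c)$, that is,
\begin{equation}\label{second}
m_0+m_\iota-2c\le4a.
\end{equation}
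Twice \eqref{first} plus three times \eqref{second} is the statement.
\end{proof}

\section{Uniruledness in genus 4}

By Lemma \ref{bdpp}, Theorem \ref{main} is a consequence of the next statement.

\begin{theorem}\label{noteff}
If $\epsilon<1/36$, no effective $\mathbb Q$-divisor on $\RR$ has class $K+\epsilon\lambda$.
\end{theorem}

To prepare the proof we map the square of $T$ to $\Delta'$. Let $S$ be a quartic of level $\ell$ and minimal rank. For a plane $\Pi$ we set $C_\Pi=S\cap\Pi$ and $\tilde C_\Pi=\pi^*C_\Pi$. The first curve is integral by Proposition \ref{degree}. The second is connected, since $L$ is ample. Let $U\subset\PP^{3*}$ be the open set where $\tilde C_\Pi$ is nodal.

\begin{lemma}\label{planes}
The complement of $U$ has codimension at least $2$. Over $U$ the maps $\tilde C_\Pi\to C_\Pi$ form a family of admissible $G$-covers. At a node of $C_\Pi$ lying at $p\in\Sing S$ the stabilizer has order $r_p$, and $\tau$ is a local equation of the plane $p^\perp\subset\PP^{3*}$.
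\end{lemma}

\begin{proof}
The singular curves $\tilde C_\Pi$ lie over the dual variety of $S$ and over the planes $p^\perp$. By biduality, a general tangent plane cuts a curve whose only singularity is a node at a smooth point of $S$.

At a point of $T$ over $p$ the stabilizer has order $r_p$ and acts by $(u,v)\mapsto(\zeta u,\zeta^{-1}v)$. The linear forms vanishing at $p$ generate the maximal ideal $(u^{r_p},v^{r_p},uv)$ of $S$ at $p$. So a general one pulls back to an invariant Morse function. By Bertini the corresponding curve has no singularity outside $\pi^{-1}(p)$. This proves the first statement.

Let $\Pi\in U\cap p^\perp$. By the equivariant Morse lemma the family near $\Pi$ is $uv=\tau$, where $\tau$ is an equation of $p^\perp$. The other statements follow.
\end{proof}

Now we consider the smooth irreducible fivefold
\[
I=\{(\Pi,x,y):\ \Pi\in U,\ \ x,y\text{ smooth points of }\tilde C_\Pi\}.
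\]
Let $H$ be the pull-back to $I$ of the hyperplane class of $\PP^{3*}$. Let $I_\sigma\subset I$ be the divisor $y=\sigma x$. These divisors are disjoint, and we set $I_G=\sum_\sigma I_\sigma$.

The points $\pi(x),\pi(y)$ give two sections of the family of the curves $C_\Pi$ over $I$. They meet transversally over $I_G$. We blow up their intersection, pull back the cover and glue the two sections, identifying $\sigma x$ with $\sigma y$ upstairs. This defines a morphism
\[
j:I\to\Delta'\subset\RR.
\]
Over $I_\sigma$ the base curve is $C_\Pi$ with a nodal rational tail, and the monodromy group over the tail is generated by $\sigma$. We will check the following formulae after using them.

\medskip
\noindent{\sc Claim.} \emph{There is an effective divisor $B$ on $I$ such that, in $\Pic I\otimes\mathbb Q$,}
\begin{gather*}
j^*\lambda=4H,\qquad j^*K=2(L_1+L_2)+2I_G,\\
j^*\Delta'=B-2H-(L_1+L_2)-2I_G,\qquad j^*\Xi_r=\sum_{\operatorname{ord}\sigma=r}I_\sigma.
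\end{gather*}

\begin{proof}[Proof of Theorem \ref{noteff}]
Let $D$ be an effective $\mathbb Q$-divisor of class $K+\epsilon\lambda$. Write
\[
D=k\Delta'+\beta_1\Xi_1+\beta_2\Xi_2+D',
\]
where $D'$ is effective and contains none of the displayed divisors. For $\ell=5$ all terms involving $\beta_2$ are omitted.

Consider the points of $\mathcal R_{3,\ell}$ all of whose gluings lie in $D'$. They are contained in a proper closed subset, whose image $\mathcal Z$ in $\mathcal M_3$ is again proper and closed. Choose $S$ as in Proposition \ref{dominant}. Then $j(I)\not\subset D'$. By the claim, the effective $\mathbb Q$-divisor $j^*D'+kB$ has class
\begin{equation}\label{onI}
(2k+4\epsilon)H+(2+k)(L_1+L_2)+(2+2k)I_G-\beta_1I_0-\beta_2I_\iota.
\end{equation}

Remove from $T\times T$ the finitely many points where two graphs meet, and blow up all the graphs. Call $X$ the result and $E_\sigma$ the exceptional divisors. A general point $o\in\PP^3$ defines the rational map
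\[
\gamma:X\dashrightarrow I,\qquad(x,y)\mapsto\bigl(\langle\pi(x),\pi(y),o\rangle,\,x,\,y\bigr).
\]
It is defined at the general point of each $E_\sigma$. Outside the exceptional divisors it can fail to be defined in three ways: the three points are collinear, or their plane is one of the finitely many planes through $o$ not in $U$, or one of $x,y$ is singular in $\tilde C_\Pi$. Each of these loci has dimension at most $2$. So $\gamma$ is a morphism outside codimension $2$.

The plane is given by the coordinates of $\pi(x)\wedge\pi(y)\wedge o$, which are sections of $L_1+L_2$. They cut out $\Gamma_\sigma$ at its general point, because the projection of $S$ from $o$ is generically \'etale. Therefore
\[
\gamma^*H=L_1+L_2-\sum_\sigma E_\sigma,\qquad\gamma^*I_\sigma=E_\sigma.
\]
As $o$ varies, the images of $\gamma$ cover a dense subset of $I$. Hence \eqref{onI} pulls back to an effective $\mathbb Q$-divisor on $X$, of class
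\[
(2+3k+4\epsilon)(L_1+L_2)+(2-4\epsilon)\sum_\sigma E_\sigma-\beta_1E_0-\beta_2E_\iota.
\]
Let $P$ be its image in $T\times T$. By Lemma \ref{tails}, the invariants of $P$ satisfy
\[
a=2+3k+4\epsilon,\qquad m_0\ge7+12k+3\epsilon,\qquad m_\iota\ge3+4k+3\epsilon,
\]
the last one for $\ell=6$.

For $\ell=5$, Proposition \ref{diagonal} gives
\[
21+36k+9\epsilon\le20+30k+40\epsilon,\qquad\text{that is,}\quad1+6k\le31\epsilon.
\]
For $\ell=6$, Proposition \ref{involution} gives
\[
100+168k+48\epsilon\le96+144k+192\epsilon,\qquad\text{that is,}\quad1+6k\le36\epsilon.
\]
Since $k\ge0$, in both cases $\epsilon\ge1/36$.
\end{proof}

\begin{proof}[Proof of the claim]
The relative dualizing sheaf of the family of plane sections is the restriction of $\OO_S(1)\boxtimes\OO_U(1)$. So the Hodge bundle is the quotient of $H^0(\OO_S(1))\otimes\OO_U(1)$ by $\OO_U$. On $U$ we obtain $\lambda=4H$ and $\kappa=12H$, and the boundary class is $12\lambda-\kappa=36H$.

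After the blow up, the cotangent classes at the two sections are
\[
\psi_i=H+L_i+I_G,\qquad i=1,2,
\]
and the new separating node has smoothing parameter vanishing simply along $I_G$. The standard gluing formulae, \cite[Chapter XIII]{ACG}, give
\[
j^*\lambda=4H,\qquad j^*\delta=36H+I_G-\psi_1-\psi_2.
\]
The stabilizers are trivial at the glued node and at the separating node. Hence Lemma \ref{planes} and \eqref{sixteen} give $j^*\rho=16H$. By \eqref{can} we conclude that
\[
j^*K=(52-72+16)H-2I_G+2\psi_1+2\psi_2=2(L_1+L_2)+2I_G.
\]
By \eqref{local}, the branch of $\Delta'$ defined by the glued node has normal class $-\psi_1-\psi_2$. The other branches of $\Delta'$ do not contain $j(I)$, so they contribute an effective divisor $B$. The formula for $j^*\Xi_r$ follows from the description of $j$ over $I_\sigma$.
\end{proof}

\section{Views on further cases}

We end with two questions which our argument leaves open.

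The first is unirationality. The rational curves covering $\mathcal R_{4,5}$ and $\mathcal R_{4,6}$ come from \cite{BDPP}, and we have no geometric description of them. We do not know whether the two spaces are rationally connected.

The second concerns the levels $7$ and $8$, the last ones for which K3 covers exist. There the plane sections of the quartics depend on at most $4$ parameters, \cite{GV}. So they no longer sweep out a boundary divisor of $\mathcal R_{4,\ell}$, and a different family is needed.

\end{document}
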